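\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath,microtype,enumerate}
\usepackage[left=1in,right=1in,top=1.1in,bottom=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Cj}{\mathrm{Cj}}
\newcommand{\Tw}{\mathrm{Tw}}
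\newcommand{\tx}{\widetilde{x}}
\newcommand{\MS}[1]{\Mod_{(#1)}(S)}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}\ \ }

\title{Orbits of curves under the Johnson filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Church classified simple closed curves up to the action of the Johnson kernel $\MS{3}$. We treat every term $\MS{k}$ of the Johnson filtration. First, we settle Margalit's question for all $k$ and all genera $g\geq 2$: the condition $T_CT_D^{-1}\in\MS{k}$ characterizes equivalence of nonseparating curves exactly when $k\leq 4$ or $(g,k)=(2,5)$. Second, in large genus we classify the orbits for every $k$, up to finite ambiguity. A separating curve is determined by its conjugacy class in a nilpotent quotient of the surface group. For nonseparating curves this holds when $k\leq 5$ and fails for all $k\geq 6$, and we count the missing invariants exactly in terms of the cohomology of moduli spaces of curves.
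\end{abstract}

\tableofcontents

\section{Introduction}
Fix a compact oriented surface $S=S_{g,1}$ of genus $g\geq 2$ with connected boundary. Write $\pi$ for its fundamental group, based on $\partial S$, and $\pi=\Gamma_1\supset\Gamma_2\supset\cdots$ for the lower central series. The $k$th term $\MS{k}$ of the \emph{Johnson filtration} is the kernel of the action of the mapping class group on $\pi/\Gamma_k$. Thus $\MS{2}$ is the Torelli group and $\MS{3}$ is the Johnson kernel.

We ask when two simple closed curves are \emph{equivalent} under $\MS{k}$, that is, lie in one orbit. Curves are oriented, a separating curve being oriented as the boundary of the side that misses $\partial S$. Two curves are \emph{conjugate modulo $\Gamma_k$} if loops representing them have conjugate images in $\pi/\Gamma_k$. Johnson~\cite{J2} found the orbits for $k=2$, and Church~\cite[Theorems 1.1 and 1.2]{C} found them for $k=3$. Their answers amount to the same rule: nonseparating curves are equivalent when they are conjugate modulo $\Gamma_k$, and separating curves when they are conjugate modulo $\Gamma_{k+1}$. For nonseparating curves and $k\leq 3$, another criterion is that $T_CT_D^{-1}\in\MS{k}$. Margalit asked whether this remains true for all $k$ \cite[Question 1.4]{C}. We know of no earlier answer for any $k\geq 4$.

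\para{Orbits of nonseparating curves} Our first theorem extends Church's classification and shows where each of his criteria stops working.

\begin{theorem}[$\MS{k}$--orbits of nonseparating curves]\label{thm:nonsep}
Let $k\geq2$. For homologous nonseparating curves $C$ and $D$, consider the following conditions, of which the first implies the other two.
\begin{enumerate}[1.]
\item $C$ and $D$ are equivalent under $\MS{k}$.
\item $C$ and $D$ are conjugate modulo $\Gamma_k$.
\item $T_CT_D^{-1}\in\MS{k}$.
\end{enumerate}
Then:
\begin{enumerate}[(a)]
\item If $k\leq 4$ or $(g,k)=(2,5)$, the three conditions are equivalent.
\item For all other $(g,k)$, Condition 3 implies neither Condition 1 nor Condition 2.
\item If $k=5$ and $g\geq 7$, Conditions 1 and 2 are equivalent.
\item If $k\geq 6$ and $g\geq 3$, Condition 2 does not imply Condition 1.
\end{enumerate}
In (b) and (d), the curves $D$ that satisfy the weaker condition for a fixed $C$ meet infinitely many $\MS{k}$--orbits.
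\end{theorem}

Parts (a) and (b) answer Margalit's question completely. Part (d) shows that the obvious repair, replacing Dehn twists by nilpotent conjugacy classes, also fails.

\para{Orbits of separating curves} For separating curves, no invariants of infinite order are missing at any level, provided both sides of the curve are large.

\begin{theorem}[$\MS{k}$--orbits of separating curves]\label{thm:sep}
Let $k\geq 2$, and let $C$ separate $S$ into pieces of genus $h$ and $g-h$. Let $\mathcal X$ be the set of separating curves conjugate to $C$ modulo $\Gamma_{k+1}$.
\begin{enumerate}[(a)]
\item If $k\leq 4$, or if $k=5$ and $\min(h,g-h)\geq 6$, then $\mathcal X$ is a single $\MS{k}$--orbit.
\item If $\min(h,g-h)\geq 3(k-2)$, then $\mathcal X$ is a finite union of $\MS{k}$--orbits.
\item If $C$ bounds a one-holed torus, $k\geq 6$ is even and $g\geq 3(k-2)$, then $\mathcal X$ contains infinitely many orbits.
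\end{enumerate}
\end{theorem}

\para{The missing invariants} Let $\M_{\ell,1}$ be the moduli stack of one-pointed curves of genus $\ell$, and let $\V$ be the local system given by the first rational cohomology of the curve. With $W_0$ denoting the part of weight zero, put
\[d_n=\sum_{1\leq \ell\leq n/2}\dim W_0\HH_c^{2\ell-1}\big(\M_{\ell,1};\Sym^{n-2\ell}\V\big).\]
Each $d_n$ can be computed from a finite complex of graphs. We have $d_1=d_2=d_3=0$, $d_4=1$, and $d_n\geq 1$ for all even $n\geq 4$.

\begin{theorem}\label{thm:rank}
Let $k\geq 3$ and $g\geq 3k-5$, and let $C$ be nonseparating. Consider the curves that are equivalent to $C$ under $\MS{k-1}$ and conjugate to $C$ modulo $\Gamma_k$. Their $\MS{k}$--orbits form a finitely generated abelian group of rank exactly $d_{k-2}$.
\end{theorem}

The invariants themselves are described in Theorem~\ref{thm:stable}. A mapping class fixing $C$ extends to the surface obtained by adding handles in a neighborhood of $C$. Its Johnson image therefore remains in the Johnson image of the larger surface after a certain formal substitution. Rationally and in large genus, this is the only further constraint.

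\para{Comparison with earlier work} We follow Church in reducing the orbit problem to the Johnson image of a stabilizer, and we use his description of the lower central series on a subsurface. Kawazumi--Kuno~\cite{KK} showed that Condition 2 implies Condition 3. Our integral results rest on the descriptions of the second and third Johnson images by Faes~\cite{F} and Faes--Riba~\cite{FR}. The results for all $k$ rest on the graph complex of Felder--Naef--Willwacher~\cite{FNW} (see also Kupers--Randal-Williams~\cite{KRW}). Naef--Willwacher~\cite{NW} used its filtration by loop order to define higher Enomoto--Satoh traces and to compute the stable Johnson cokernel. What we add to their picture is a subcomplex that models the stabilizer of a curve, together with a computation of the quotient.

\para{What remains open} We do not know whether Conditions 1 and 2 are equivalent for $k=5$ and $3\leq g\leq 6$. Our results for general $k$ need large genus, and they do not see torsion.

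\begin{question}
In Theorem~\ref{thm:sep}(b), is $\mathcal X$ always a single orbit?
\end{question}

\section{Background}
\subsection{Trees and derivations}
Let $H=H_1(S;\Z)$, with intersection form $\langle\,,\rangle$. Let $L=\bigoplus L_n=\bigoplus\Gamma_n/\Gamma_{n+1}$ be the free Lie ring on $H$. For a symplectic summand $W\subset H$ with symplectic basis $a_i,b_i$ put $\omega_W=\sum[a_i,b_i]$, and put $\omega=\omega_H$. We abbreviate $J_n=\MS{n+1}$. The Johnson homomorphism $\tau_n\colon J_n\to\h_n$ has kernel $J_{n+1}$. Its target $\h_n=\h_n(H)$ is the group of derivations of $L$ that raise degree by $n$ and kill $\omega$. The images $M_n=\tau_n(J_n)$ form an $\Sp(H)$--invariant Lie ring.

For a rational vector space $U$ with free Lie algebra $L(U)$, let $\T(U)$ be spanned by bilinear symbols $(v,w)$, with $v,w\in L(U)$, subject to
\[(v,w)=(w,v),\qquad ([u,v],w)=(u,[v,w]).\]
This is the usual space of trivalent trees with legs labelled by $U$. A tree with $n+2$ legs has degree $n$, and a tree with three legs is a \emph{tripod}. For a basis letter $u$, let $\partial_ux\in L(U)$ be the sum over the $u$--legs of $x$ of the tree rooted at that leg. Then $\sum_u[u,\partial_ux]=0$, and $(u,\partial_ux)=jx$ if $x$ has $j$ legs labelled $u$.

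The rule $x(b_i)=\partial_{a_i}x$, $x(a_i)=-\partial_{b_i}x$ identifies $\T_n(H)=\T_n(H\otimes\Q)$ with $\h_n\otimes\Q$. The bracket $[x,x']$ is obtained by applying the derivation $x$ to the labels of $x'$. In other words, one glues a leg of $x$ to a leg of $x'$ in all ways, weighted by the form. This makes sense for any alternating form on $U$, even a degenerate one, and we write $\m(U)\subset \T(U)$ for the Lie algebra generated by tripods. For example, the derivations $p_h=(\omega,h)$, for $h\in H$, satisfy
\begin{equation}\label{eq:push}
p_h(v)=[v,h]+\langle h,v\rangle\,\omega\quad(v\in H),\qquad [p_h,(\omega,w)]=(\omega,p_h(w))\quad(w\in L).
\end{equation}

We use two standard facts about free Lie rings. Commuting homogeneous elements are proportional. Also, if $a$ is a basis letter, $w\in L_j\otimes\Q$ with $j\geq2$, and $[a,w]$ is integral, then $w$ is integral. The first fact shows that an element of $\T_n(H)$, $n\geq1$, is determined by its values on $a^\perp$.

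\subsection{The image of the Johnson homomorphism}\label{sec:known}
Write $w^{[2]}=\frac12(w,w)$ for $w\in L_2$. We need the following results.
\begin{enumerate}[(I)]
\item (Johnson~\cite{J1}, Hain~\cite{Hain}.) $M_1=\h_1$, and $M_n\otimes\Q=\m_n(H)$ for $g\geq3$.
\item (Morita~\cite{M1}, Yokomizo~\cite{Y}, Faes~\cite[Section 2]{F}.) The group $\h_2$ is generated by integral trees and the elements $[u,v]^{[2]}$. The twist about a separating curve cutting off $W$ maps to $\pm\omega_W^{[2]}$. The image $M_2$ is the kernel of the homomorphism $\Tr_2\colon\h_2\to\bigwedge^2(H/2H)$ given by
\[([u_1,u_2],[u_3,u_4])\mapsto\sum_{\{i,i'\}=\{1,2\},\ \{j,j'\}=\{3,4\}}\langle u_i,u_j\rangle\, u_{i'}\wedge u_{j'},\qquad [u,v]^{[2]}\mapsto(1+\langle u,v\rangle)\,u\wedge v.\]
This also holds in genus one, where the boundary twist generates $\h_2$.
\item (Levine~\cite{L}, Morita~\cite{M2}, Faes--Riba~\cite[Theorem 1.1]{FR}.) The group $\h_3$ is generated by the integral trees $t(u_1,\ldots,u_5)=([u_1,u_2],[u_3,[u_4,u_5]])$. The homomorphism $\Tr_3\colon \h_3\to\Sym^3H$ sending this tree to
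\[\langle u_1,u_5\rangle u_2u_3u_4-\langle u_1,u_4\rangle u_2u_3u_5+\langle u_2,u_4\rangle u_1u_3u_5-\langle u_2,u_5\rangle u_1u_3u_4\]
vanishes on $M_3$, and $M_3=\ker\Tr_3$ if $g\geq6$.
\item (Enomoto--Satoh~\cite{ES}.) For $x\in\T_n(H)$ and a basis letter $u$, expand $x(u)=\sum_{u'}x_{uu'}u'$ in the tensor algebra. Let $\Tr(x)=\sum_u|x_{uu}|$, where $|\cdot|$ is the projection to cyclic words. Then $\Tr$ vanishes on $M_n$ for $n\geq2$.
\end{enumerate}

\subsection{Three subgroups attached to a curve}
Let $\gamma\in\pi$ represent a curve $C$. If $C$ is nonseparating, let $a$ be its homology class, choose a symplectic basis $a,b,a_1,b_1,\ldots$, and put $c=a$. Let $\nu$ be the derivation of $L$ that sends $b$ to $a$ and kills the other basis letters. It acts on trees, and $T_C$ acts as $\exp(\pm\nu)$. If $C$ is separating and cuts off $V\subset H$, put $c=\omega_V$. In both cases $c$ is the leading term of $\gamma$. Define
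\[\St_n=\tau_n(J_n\cap\Stab C),\qquad \Cj_n=\{x\in M_n\mid x(c)\in[c,L_n]\},\qquad \Tw_n=\{x\in M_n\mid \nu x=0\},\]
the last only for nonseparating $C$. The groups $\St_n$ form a Lie ring. For nonseparating $C$ they are invariant under the stabilizer of $a$ in $\Sp(H)$, since $\Stab C$ surjects onto it.

\begin{lemma}\label{lem:three}
The $J_{n+1}$--orbits in $J_n\cdot C$ correspond, via $\phi(C)\mapsto\tau_n(\phi)$, to the elements of $M_n/\St_n$. For $\phi\in J_n$:
\begin{enumerate}[(a)]
\item $\phi(C)$ is conjugate to $C$ modulo $\Gamma_{n+1+\deg c}$ if and only if $\tau_n(\phi)\in\Cj_n$.
\item If $C$ is nonseparating, $T_CT_{\phi(C)}^{-1}\in J_{n+1}$ if and only if $\tau_n(\phi)\in\Tw_n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim is immediate. Let $x=\tau_n(\phi)$. The element $\phi(\gamma)\gamma^{-1}$ lies in $\Gamma_{n+\deg c}$ and has class $x(c)$. The centralizer of $c$ in $L$ is $\Z c$, so any $w\in\pi$ that commutes with $\gamma$ modulo $\Gamma_{n+\deg c}$ lies in $\gamma^\Z\Gamma_n$. The classes of the commutators $[w,\gamma]$ for such $w$ therefore make up $[c,L_n]$, which gives (a). For (b), as in \cite[Section 7.1]{C}, the class $T_CT_{\phi(C)}^{-1}=T_C\phi T_C^{-1}\phi^{-1}$ maps to $\exp(\pm\nu)x-x$.
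\end{proof}

In this language, Church's two theorems say that $\St_1=\Cj_1$, and that $\St_1=\Tw_1$ for nonseparating curves.

\section{Derivations preserving a curve}\label{sec:der}
In this section all coefficients are rational.

\subsection{The substitution $\sigma$}\label{sec:sigma}
Suppose given an orthogonal splitting $H=Z\oplus Y$, and a subspace $U$ equal either to $Y$ or to $Y\oplus\Q a$, where $a$ is a basis letter of $Z$. Let $z$ be a new letter, which counts as two legs when we compute degrees. Substituting $\omega_Z$ for $z$ gives maps
\[\sigma\colon L(U\oplus z)\to L(H),\qquad \sigma\colon \T(U\oplus z)\to\T(H).\]
A separating curve determines such data with $Z=V$ and $U=Y$. For a nonseparating curve we take $Z=\Q a\oplus\Q b$ and $U=Y\oplus\Q a$. If $x=\sigma\tx$, then $x(Y)\subset\sigma L(U\oplus z)$, and
\begin{equation}\label{eq:action}
x(v)=[v,\sigma\partial_z\tx]\quad (v\in Z\cap U^\perp),\qquad x(\omega_Z)=\sigma\big([z,\partial_z\tx]+[a,\partial_a\tx]\big).
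\end{equation}
The last term is absent when $U=Y$.

\begin{lemma}\label{lem:sigma}
Let $n\geq2$, and let $\sigma$ be the substitution determined by $C$. Then $\sigma$ is injective on $\T_n(U\oplus z)$. An element $x\in\T_n(H)$ satisfies $x(c)\in[c,L]$ if and only if
\[x\in\im\sigma\quad(C\text{ nonseparating}),\qquad x\in\T(V)+\im\sigma\quad(C\text{ separating}).\]
In particular $\Cj_n\subset\Tw_n$ for nonseparating $C$.
\end{lemma}
\begin{proof}
The ``if'' direction follows from \eqref{eq:action}.

Suppose $C$ is nonseparating. Let $R_m$ be the space of trees with $m$ distinctly labelled legs and any number of $a$--legs. It is a module over $P=\Q[s_1,\ldots,s_m]/(s_1+\cdots+s_m)$, where $s_i$ replaces the $i$th label $u$ by $[a,u]$. For $m\leq1$ it vanishes in positive degree. For $m\geq2$ it is free, as one sees by rooting at the last leg and applying Lazard elimination \cite[II.2.9]{B}.

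Polarization identifies the trees having $q$ legs $b$ and $r$ legs in $Y$ with the $S_q\times S_r$--invariants in $R_{q+r}\otimes Y^{\otimes r}$. The same holds with $z$ in place of $b$, and then $\sigma$ is multiplication by $s_1\cdots s_q$. So $\sigma$ is injective. For $q\geq1$, the condition $\partial_bx\in[a,L]$ says that $s_1$ divides $x$. By symmetry each of $s_1,\ldots,s_q$ divides $x$. These are distinct primes of $P$ unless $(q,r)=(2,0)$, and in that case $x$ is divisible by $s_1^n$. Hence $s_1\cdots s_q$ divides $x$.

Suppose $C$ is separating. Let $A'$ be the tensor algebra on $H$, and $A$ the subalgebra generated by $Y$ and $\omega_V$. Choose one monomial $a_1b_1$ of $\omega_V$. It has no self-overlap, so the words in $\omega_V$ and the basis letters of $H$ that avoid the subword $a_1b_1$ form a basis of $A'$. Thus $A$ is the tensor algebra on $Y\oplus z$, and rooting at a $Y$--leg shows that $\sigma$ is injective on trees that have one. The only other tree is $(z,z)$, whose image is nonzero. Moreover $A'/A\cong A\otimes E\otimes A$, where $E$ is spanned by the basis words that begin and end with a letter of $V$. Since $A$ is a Hopf algebra, the adjoint action makes this a free $A$--module.

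We may assume that $x$ has exactly $j\geq1$ legs in $Y$. If $x(\omega_V)=[\omega_V,w]$, then $x(\omega)=0$ reads
\[\textstyle\sum_u[u,\partial_ux]+[\omega_V,w]=0,\]
with $u$ running over the basis of $Y$. The $u$ and $\omega_V$ are free generators of $A$, so every $\partial_ux$ vanishes in the free module $A'/A$. Being primitive, $\partial_ux$ lies in $\sigma L(Y\oplus z)$. Hence $x=\frac1j\sum_u(u,\partial_ux)\in\im\sigma$.
\end{proof}

\subsection{Adding handles along a nonseparating curve}
Let $N$ be an annular neighborhood of a nonseparating curve $C$, and form $S^+$ by adding some handles inside $N$. Then $H_1(S^+)=H\oplus Z'$. Let $\sigma^+$ be the substitution for the same $U$ and for $Z^+=Z\oplus Z'$, so that $\sigma^+(z)=[a,b]+\omega_{Z'}$. Killing $Z'$ turns $\sigma^+$ into $\sigma$, so $\sigma^+$ is injective too.

\begin{proposition}\label{prop:handles}
If $n\geq3$ and $\sigma\tx\in\St_n$, then $\sigma^+\tx\in M_n(S^+)$.
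\end{proposition}
\begin{proof}
Let $\Sigma$ be the closure of $S\setminus N$, and let $C_1,C_2$ be the components of $\partial N$. The inclusions of $\Sigma$ in $S$ and in $S^+$ induce the same partition of $\partial\Sigma$. By \cite[Theorem 3.5 and Corollary 3.7]{C}, the two lower central series therefore restrict to the same filtration of $\pi_1(\Sigma)$. Its associated graded is $L(U\oplus z)$, and this embeds in the two ambient Lie algebras by $\sigma$ and $\sigma^+$.

Take $\phi\in J_n$ with $\tau_n(\phi)=\sigma\tx$, represented by a homeomorphism that is the identity on $N$. Choose arcs $A_i$ in $\Sigma$ from the basepoint to $C_i$, and put $f_i=\phi(A_i)A_i^{-1}\in\pi_1(\Sigma)$. Let $\alpha$ be the loop around $C_1$ based along $A_1$. Let $\beta$ follow $A_1$, cross $N$, and return along $A_2$; we choose the arcs so that $\beta$ represents $\pm b$. Then
\[\phi(\alpha)=f_1\alpha f_1^{-1},\qquad\phi(\beta)=f_1\beta f_2^{-1}.\]
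The first equation gives $f_1\in\alpha^\Z\Gamma_n$. Composing with a power of $T_{C_1}T_{C_2}^{-1}$, which is trivial in $\Mod(S)$, we arrange that $f_1\in\Gamma_n$. The second equation then gives $f_1f_2^{-1}\in\Gamma_{n+1}$.

Extend $\phi$ by the identity to $\phi^+\in\Mod(S^+)$. The group $\pi_1(S^+)$ is generated by $\pi_1(\Sigma)$, by $\beta$, and by loops in the new handles, which $\phi^+$ conjugates by $f_1$. Since the two filtrations agree, $\phi^+\in J_n(S^+)$.

Let $f\in L(U\oplus z)$ be the class of $f_1$. Evaluating $\tau_n(\phi)$ on $a$ and using \eqref{eq:action} gives $f=-\partial_z\tx$. So $\tau_n(\phi^+)$ agrees with $\sigma^+\tx$ on $a$ and on $Z'$. They agree on $Y$ because the values of $\tau_n(\phi)$ and $\tau_n(\phi^+)$ there come from the same elements of $L(U\oplus z)$. Thus they agree on $a^\perp$, and are equal.
\end{proof}

\section{The stabilizer in degrees two and three}\label{sec:low}
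In this section $Y$ and $U$ denote lattices, and we write $z$ for $\omega_Z$. Mapping classes of a subsurface with homology $Y$, or $V$ in the separating case, can be taken to fix $C$. All groups $\h_n$ are graded by the number of occurrences of each basis letter.

\begin{proposition}\label{prop:two}
For every curve $\St_2=\Cj_2$. For a nonseparating curve, $\St_2=\Tw_2$.
\end{proposition}
\begin{proof}
Call $u,v$ a \emph{symplectic pair} if $\langle u,v\rangle=1$. For a symplectic pair in $Y$, the twists about curves cutting off $Z$, $\Z u\oplus\Z v$ and their sum show that $(z,[u,v])\in\St_2$. Such brackets $[u,v]$ span $L_2(Y)$, so $(z,L_2(Y))\subset\St_2$.

Let $C$ be separating and $x\in\Cj_2$. By Lemma~\ref{lem:sigma}, $x=x_V+(z,w)+x_Y$ with $x_V\in\h_2(V)$, $w\in L_2(Y)$ and $x_Y\in\h_2(Y)$. The middle term is in $\St_2$. The traces $\Tr_2x_V$ and $\Tr_2x_Y$ lie in independent subspaces, so both vanish. Now (II) on the two sides gives $x\in\St_2$.

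Let $C$ be nonseparating and $x\in\Tw_2$. The operator $\nu$ is injective on trees with more $b$'s than $a$'s. On the trees $([a,y],[b,y'])$, which span a copy of $Y\otimes Y$, it is symmetrization, with kernel $(z,L_2(Y))$. The remaining trees that contain $b$ are multiples of $(z,[a,y])$ and of $(z,z)$. So $x$ is an integer combination of $z^{[2]}$, of elements $(z,w)$ with $w\in L_2(U)$, and of elements without $b$.

Any symplectic summand that contains $a$, or is orthogonal to $a$, is cut off by a curve disjoint from $C$. Hence $\St_2$ contains $z^{[2]}$ and the following elements, where $y,y'\in Y$ and $u,v$ is a symplectic pair in $Y$:
\begin{align}
&q(y):=[a,b+y]^{[2]}-z^{[2]}=(z,[a,y])+[a,y]^{[2]},\label{eq:e1}\\
&q(y+y')-q(y)-q(y')=([a,y],[a,y']),\label{eq:e2}\\
&([a,b+y],[u,v])-(z,[u,v])=(a,[y,[u,v]])\qquad\text{if }y\perp u,v,\label{eq:e3}\\
&[u+a,v]^{[2]}-[u,v]^{[2]}=(a,[v,[u,v]])+[a,v]^{[2]}.\label{eq:e4}
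\end{align}
Using \eqref{eq:e1} we remove $b$ from $x$. The brackets $[y,[u,v]]$, with $y\in\{u,v\}$ or $y\perp u,v$, span $L_3(Y)$. So \eqref{eq:e3} and \eqref{eq:e4} remove the part linear in $a$. By \eqref{eq:e2} we are left with $x=x_Y+[a,y]^{[2]}$, where $x_Y\in\h_2(Y)$ and $y\in Y$. Then $0=\Tr_2x_Y+a\wedge y$, so $\Tr_2x_Y=0$ and $y\in2Y$. Thus $x_Y\in\St_2$ by (II), and $[a,y]^{[2]}\in\St_2$ by \eqref{eq:e2}.
\end{proof}

\begin{proposition}\label{prop:three}
We have $\St_3=\Cj_3$ if $C$ is separating with both sides of genus at least $6$, or if $C$ is nonseparating and $g\geq7$. If $C$ is nonseparating and $g=2$, then $\St_3=\Tw_3$.
\end{proposition}
\begin{proof}
For $y\in Y$ and $w\in L_2(Y)$ we have $[(z,y),(z,w)]=(z,[y,w])$. So $(z,L_3(Y))\subset\St_3$. The separating case now follows exactly as in Proposition~\ref{prop:two}, with (III) in place of (II).

\para{Nonseparating curves, $g\geq7$} By Lemma~\ref{lem:sigma}, $x\in\Cj_3$ is the sum of $(z,w)$, with $w\in L_3(U)$, and an element without $b$. Call a basis pair $a_i,b_i$ of $Y$ a \emph{handle}. The symplectic map $E_i$ given by $a_i\mapsto a_i+a$, $b\mapsto b-b_i$ fixes $a$, so it preserves $\St_3$. Suppose that an expression $\kappa$ in the basis letters of $U$ has degree $j\geq1$ in $a$ and avoids the $i$th handle. Let $\kappa'$ be obtained from it by replacing $a$ with $a_i$. Then
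\begin{equation}\label{eq:sub}
E_i\kappa'=\kappa+(\text{terms of degree less than $j$ in $a$}).
\end{equation}
Apply this to a monomial $w\in L_3(U)$. We have $(z,w')\in\St_3$, and $E_iz-z$ does not involve $b$. By induction on $j$, modulo $\St_3$ we can remove $b$ from $x$.

It remains to show that $\St_3$ contains the group $K_j$ of elements of $\ker\Tr_3$ without $b$ and of degree $j$ in $a$. For $j=0$ this is (III), since $Y$ has at least six handles. For $j\geq1$ we claim that $K_j$ is generated by elements that use at most five handles. Write each cubic monomial $\mu$ in the basis letters as $uvw$ with $\langle u,w\rangle=0$. If $\mu$ avoids the $i$th handle, then $r_{\mu,i}=t(a_i,u,v,w,b_i)$ has trace $\mu$. A basis tree $t$ with an $a$--leg uses at most four handles; let $i$ be a fifth, and write $\Tr_3t=\sum n_\mu\mu$. The elements $t-\sum n_\mu r_{\mu,i}$ and $r_{\mu,i}-r_{\mu,i'}$ generate $K_j$, which proves the claim.

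Such a generator $\kappa$ avoids some handle, and then $\kappa'\in K_0\subset\St_3$. The lower terms in \eqref{eq:sub} lie in the groups $K_{j'}$ with $j'<j$. So $\kappa\in\St_3$ by induction.

\para{Nonseparating curves, $g=2$} Since $(\omega,[\omega,H])=0$, formula \eqref{eq:push} gives $[p_h,[p_{h'},p_{h''}]]=(\omega,[[h'',h'],h])$. Hence $(\omega,L_3)\subset M_3$. As $p_u\in\Cj_1=\St_1$ for $u\in U$, we also get $(\omega,L_3(U))\subset\St_3$.

The space $\T_3(H)$ has dimension $4\cdot60-204=36$. The map $\Tr_3$ is nonzero, so it is rationally onto the irreducible module $\Sym^3H$ of dimension $20$. Thus $M_3$ has rank at most $16$. Rationally, $L_3/[\omega,H]$ is irreducible of dimension $16$, and $w\mapsto(\omega,w)$ is nonzero on it. So this map identifies it with $M_3\otimes\Q$.

Consequently any $x\in\Tw_3$ equals $(\omega,w)$ for a rational $w$ with $\nu w=0$. The kernel of $\nu$ on $L_3$ is $L_3(U)+[z,U]$. Since $z=\omega-\omega_Y$, we may take $w\in L_3(U)\otimes\Q$. Then $x(a)=[a,w]$ is integral, so $w$ is integral and $x\in\St_3$.
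\end{proof}

\section{Derivations that do not come from the stabilizer}\label{sec:counter}
All nonseparating curves lie in one $\Mod(S)$--orbit, so in this section we may choose the class of $C$ freely.

Suppose $g\geq3$. For odd $j$ define
\[\xi_j=(a_1,\ad_a^jb_1)-(a_2,\ad_a^jb_2),\qquad\eta=(a_1,[a,b_2])+(a_2,[a,b_1]).\]
Both kill $a$. On $Y$ they act by $\xi_j(y)=\ad_a^j(Py)$ and $\eta(y)=[a,Ry]$. Here $P$ is $+1$ on the first handle and $-1$ on the second, $R$ exchanges these two handles, and both vanish on the others. Since $[R,[R,P]]=4P$, the derivations $[\eta,[\eta,\xi_j]]$ and $4\xi_{j+2}$ agree on $a^\perp$, and so are equal. As $\eta,\xi_1\in M_1$, we obtain
\begin{equation}\label{eq:xi}
2^{j-1}\xi_j\in M_j\qquad(j\text{ odd}).
\end{equation}

\begin{proposition}\label{prop:twist}
For a nonseparating curve, $\Tw_n/\Cj_n$ is infinite if $n\geq4$, or if $n=3$ and $g\geq3$.
\end{proposition}
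\begin{proof}
For $n=3$ take $C$ of class $a_1$, so that $\nu$ sends $b_1$ to $a_1$. Then $\nu\xi_3=(a_1,\ad_a^3a_1)=0$. On the other hand $\xi_3(a_1)=\ad_a^3a_1$ is linear in $a_1$, and $L_3(\Q a)=0$, so it is not in $[a_1,L\otimes\Q]$.

For $n\geq4$ take $C$ of class $a$. Put $y=a_1$ and
\[u=\ad_y^{\,n-4}\big[[y,a],[y,b]\big],\]
so that $\nu u=0$. Form the same Lie monomial in $p_a,p_b,p_y$. The only nonzero pairing among $a,b,y$ is $\langle a,b\rangle$. So by \eqref{eq:push} the result is $x=\pm(\omega,u)+(\omega,w)$, where $w$ is a Lie polynomial in $y$ and $\omega$. Hence $x\in\Tw_n$, and $(\omega,w)\in\im\sigma$.

If a nonzero multiple of $x$ were in $\Cj_n$, then by Lemma~\ref{lem:sigma} the element $(\omega,u)(y)=[y,u]$ would lie in $\sigma L(U\oplus z)$. It would then be a multiple of $\ad_y^{n-1}[a,b]$. The elements $[\ad_y^ia,\ad_y^jb]$ are linearly independent; encode them as monomials $s^it^j$. Then $[y,u]$ becomes $st(s+t)^{n-3}$, which is not a multiple of $(s+t)^{n-1}$.
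\end{proof}

\begin{proposition}\label{prop:conj}
For a nonseparating curve, $\Cj_n/\St_n$ is infinite if $n\geq4$ is even and $g\geq3$.
\end{proposition}
\begin{proof}
Take $C$ of class $a$, and let $j=n-1$. Put $z_i=[a_i,b_i]$ and
\[w_i=\sum_{r+s=j-1}(-1)^r[\ad_a^ra_i,\ad_a^sb_i].\]
The sum telescopes under $\ad_a$, giving $\xi_j(z_1)=[a,w_1]$ and $\xi_j(z_2)=-[a,w_2]$. Then $\xi_j(\omega)=0$ gives $\xi_j(b)=w_2-w_1$. Therefore
\[x:=[(b,z_1),\xi_j]=-(\xi_j(b),z_1)-(b,\xi_j(z_1))=(w_1-w_2,z_1)+([a,b],w_1).\]
By \eqref{eq:xi} and \eqref{eq:action}, $2^{j-1}x\in\Cj_n$.

Suppose a nonzero multiple of $x$ lies in $\St_n$. Add one handle $a',b'$ along $C$, and put $z'=[a',b']$. By Proposition~\ref{prop:handles} and (IV), both $x$ and $x+(z',w_1)$ have trace zero. So $t=(z',w_1)$ has trace zero. But
\[t(v)=-\sum_{r+s=j-1}\ad_a^r\ad_{z'}\ad_a^sv\quad(v=a_1,b_1),\qquad t(v)=-\ad_{w_1}v\quad(v=a',b').\]
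The letter $b$ does not occur in $t(b)$, and the remaining letters are killed. Since $|w_1|=0$, we find
\[\Tr t=-2j\,\big(|a^{j-1}a'b'|-|a^{j-1}b'a'|\big)\neq0.\qedhere\]
\end{proof}

The obstruction $|a^{j-1}[a',b']|$ cannot be seen on $S$ itself, because the corresponding cyclic word $|a^{j-1}[a,b]|$ is zero.

\section{The stabilizer in all degrees}\label{sec:graphs}
In this section all coefficients are rational.

\subsection{The graph complex}
Let $U$ be a vector space with an alternating form. Let $G(U)$ be spanned by connected graphs with legs labelled linearly by $U$, in which no edge joins a vertex to itself and every vertex has valence at least $3$, legs included. To fix signs, regard a graph as a monomial in anticommuting symbols, up to renaming of the vertices. There is a symbol $e_{vw}=e_{wv}$ for each edge, and a symbol $u_v$ for each leg with label $u$ at the vertex $v$. A graph with $r$ edges, $m$ legs and first Betti number $\ell$ has \emph{weight} $2\ell-2+m$ and \emph{degree} $r-2\ell-m+3$.

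The differential $\delta=\delta_s+\delta_g$ preserves weight. The term $\delta_s$ splits a vertex into two vertices $v,w$ in all ways, and multiplies on the left by $e_{vw}$. The term $\delta_g$ sums over pairs of legs at distinct vertices, moves the pair $u_vu'_w$ to the front, and replaces it by $\langle u,u'\rangle e_{vw}$. For $U=H$ this is the complex $\mathsf{GC}_{(g),1}$ of \cite{FNW,NW}. Rescaling either term gives an isomorphic complex, so normalizations do not matter.

Filter $G(U)$ by $\ell$. The graded pieces $G_\ell(U)$ have differential $\delta_s$. In positive weight $n$, the tree complex $G_0(U)$ has cohomology $\T_n(U)$, concentrated in degree $0$. Here a rooted tree $[t_1,t_2]$ is read as its root edge times $t_1t_2$. So a cocycle of degree $0$ in $G(U)$ has a \emph{tree part} in $\T(U)$.

\begin{theorem}[{Felder--Naef--Willwacher \cite{FNW}; see \cite[Theorem 4]{NW}}]\label{thm:FNW}
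Let $U$ be symplectic of genus at least $3n$. In weight $n$, the cohomology of $G(U)$ is concentrated in degree $0$, and the tree parts of cocycles make up $\m_n(U)$.
\end{theorem}

We need this for degenerate forms. The argument below is in the spirit of the work of Sam--Snowden~\cite{SS} on modules over the Brauer category.

\begin{lemma}\label{lem:inert}
Theorem~\ref{thm:FNW} also holds for $U=Y\oplus I$, where $Y$ is symplectic of genus at least $3n$ and $I$ is finite-dimensional and pairs trivially with $U$.
\end{lemma}
\begin{proof}
In weight $n$, the complex $G(U)$, its map to $\T(U)$, and the iterated bracket of tripods are all built from the spaces $U^{\otimes m}$, $m\leq3n$, using only permutations and contractions. The conclusion passes to direct sums and retracts. So it suffices to exhibit the collection $(U^{\otimes m})_{m\leq3n}$, with these operations, as a retract of a sum of copies of $(Y^{\otimes m})_{m\leq 3n}$.

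Let $U^{[r]}\subset U^{\otimes r}$ be the common kernel of all contractions, and choose $S_r$--equivariant projections onto these subspaces. Contracting along each partial matching $\mu$ of $\{1,\ldots,m\}$ and then projecting gives a map
\[U^{\otimes m}\to\textstyle\bigoplus_\mu U^{[m-2|\mu|]}.\]
It is injective: consider a maximal $\mu$ along which the contraction of a given tensor is nonzero. The two sides have equal dimension, by the classical decomposition into traceless tensors \cite{W} applied to the $Y$--factors. On the right side, permutations and contractions act in a way that depends only on the $S_r$--modules $U^{[r]}$, and additively in them.

The same applies to $Y$. Finally, $Y^{[r]}$ contains the $r$th tensor power of a Lagrangian, and hence every irreducible $S_r$--module. So $U^{[r]}$ is a retract of a sum of copies of $Y^{[r]}$.
\end{proof}

\subsection{Graphs with loops and moduli spaces}
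Let $\ell\geq1$. Let $F_\ell(m;p)$ be the degree $1$ cohomology of the part of $G_\ell$ with $m$ distinctly labelled legs and $p$ further legs all labelled $a$. Define $s_i\colon F_\ell(m;p)\to F_\ell(m;p+1)$ by replacing the $i$th leg $u$ with the rooted tree $[a,u]$. Part (a) of the next lemma is known \cite{CGP,NW}.

\begin{lemma}\label{lem:moduli}
Let $\ell\geq1$.
\begin{enumerate}[(a)]
\item $\HH^i(G_\ell(U))=0$ for $i\leq0$. Graphs with at most one leg contribute nothing to $\HH^1$.
\item $F_\ell(1;p)\cong W_0\HH_c^{2\ell-1}(\M_{\ell,1};\Sym^p\V)$.
\item The map $s_i$ is zero if $m=1$ and injective if $m\geq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Chan--Galatius--Payne \cite[Theorem 1.1 and Section 1]{CGP}, the complex of graphs with $m$ numbered legs computes $W_0\HH_c^*(\M_{\ell,m})$, graphs with $r$ edges lying in $\HH_c^r$. Because our legs anticommute, the $S_m$--action is twisted by the sign character. Our degree $1$ corresponds to $r=2\ell-2+m$. By Harer's computation of the virtual cohomological dimension \cite{Harer} and Poincar\'e duality, for every rational local system $\mathbb L$ we have
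\begin{equation}\label{eq:harer}
\HH_c^r(\M_{\ell,m};\mathbb L)=0\qquad\text{for }r<2\ell-2+\max(m,1).
\end{equation}
This gives (a), except for one leg in degree $1$. That group is dual to a quotient of $\HH^{4\ell-3}(\M_{\ell,1};\Q)$, which vanishes by \cite{CFP,MSS} for $\ell\geq2$ and classically for $\ell=1$.

Let $m\geq1$, and let $X\to\M_{\ell,m}$ be the universal curve with its marked points removed. Let $\mathbb W$ be the local system formed by $\HH^1_c$ of its fibers. The stack $\M_{\ell,m+p}$ is the complement of the diagonals in the fiber power $X^p$. Each diagonal stratum is fixed pointwise by a transposition, so the diagonals do not affect the sign-isotypic part of $\HH_c^*$. The fibers of $X^p$ have no compactly supported cohomology below degree $p$, and in degree $p$ the sign-isotypic part is $\Sym^p\mathbb W$. By the Leray spectral sequence and \eqref{eq:harer},
\[F_\ell(m;p)\cong W_0\HH_c^{2\ell-2+m}(\M_{\ell,m};\Sym^p\mathbb W).\]
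For $m=1$ we have $\mathbb W=\V$, which gives (b).

Before the $a$--legs are symmetrized, $s_i$ is the inclusion of the subcomplex of graphs in which the new leg and the $i$th leg meet at a trivalent vertex. These graphs index the boundary strata in the divisor where the corresponding points collide. So $s_i$ is the weight zero part of the connecting homomorphism in $\HH_c^*$ for the open stratum of that divisor.

Attaching this stratum to $\M_{\ell,m+p+1}$ gives an open substack of the fiber product of $X^p$ with $X\cup\{i\text{th marked point}\}$. Hence, up to a nonzero scalar, $s_i$ is induced by multiplication $\Sym^p\mathbb W\to\Sym^{p+1}\mathbb W$ by the coboundary of the $i$th marked point. This section of $\mathbb W$ is zero for $m=1$ and nowhere zero for $m\geq2$. In the second case multiplication is injective, and $\HH_c^{2\ell-2+m}(\M_{\ell,m};-)$ is left exact by \eqref{eq:harer}. This proves (c).
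\end{proof}

By the Eichler--Shimura isomorphism, $F_1(1;p)$ has dimension $1$ for even $p\geq2$ and vanishes otherwise. Together with (a), this gives the values of $d_n$ quoted in the introduction.

\subsection{The subcomplex of a curve}
Fix $Z$, $Y$ and $U$ as in Section~\ref{sec:sigma}, and work in a fixed weight $n\geq3$. Let $G^z$ be the vector space $G(U\oplus z)$, where $z$ pairs trivially with everything. A $z$--leg counts twice in the weight but once in the degree. Similarly $\m_n(U\oplus z)$ refers to this degenerate form and this weight.

Define $\Phi\colon G^z\to G(H)$ by summing over all partitions of the set of $z$--legs of a graph. For each block, create a vertex $o$ carrying the two legs $\omega_o=\sum(a_i)_o(b_i)_o$, summed over the symplectic basis of $Z$. Then replace each leg $z_v$ of the block by $e_{vo}$. This preserves weight and degree.

The partition into singletons gives a map $\Phi_0$ that preserves $\ell$ and induces $\sigma$ on trees. All other partitions raise $\ell$. The new vertices can be recognized by their labels, so $\Phi_0$ is injective, and hence so is $\Phi$.

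\begin{proposition}\label{prop:Phi}
We have $\delta\Phi=\Phi\delta'$, where $\delta'=\delta_s+\delta_g+\delta_z+\delta_a$ does not depend on $Z$. The terms $\delta_z$ and $\delta_a$ lower the number of $z$--legs, and $\delta_a=0$ if $U=Y$.
\end{proposition}
\begin{proof}
We sort the terms of $\delta\Phi(\Gamma)$. Splitting an old vertex, or gluing two old legs, gives $\Phi(\delta_s\Gamma+\delta_g\Gamma)$.

Next split a new vertex, keeping its two legs together. The other half receives a set of at least two former $z$--legs. These terms sum to $\Phi(\delta_z\Gamma)$, where $\delta_z$ joins such a set of $z$--legs to one new vertex that carries a $z$--leg.

Now split a new vertex into $o,o'$ so that its two legs are separated. This divides its block into two nonempty parts, and produces the factor
\[\textstyle e_{oo'}\sum\big((a_i)_o(b_i)_{o'}+(a_i)_{o'}(b_i)_o\big).\]
Consider instead the partition having these two parts as blocks. Gluing a leg of $\omega_o$ to a leg of $\omega_{o'}$ produces the negative of the same factor. So these two kinds of terms cancel.

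Finally, an old leg can be glued to a new one only if the old leg is $a$ and the new one is its dual letter $b$. These terms sum to $\Phi(\delta_a\Gamma)$, where, up to sign, $\delta_a$ joins an $a$--leg and a nonempty set of $z$--legs to one new vertex that carries an $a$--leg.
\end{proof}

Let $Q=G(H)/\Phi(G^z)$. Its graded pieces are $Q_\ell=G_\ell(H)/\Phi_0(G^z_\ell)$. Let $Q^{\geq1}$ be the kernel of $Q\to Q_0$. Call $Z$ \emph{large} if its basis contains $n$ symplectic pairs $a'_j,b'_j$ not involving $a$.

\begin{lemma}\label{lem:Q}
If $Z$ is large, then $\HH^0(Q_\ell)=0$ for all $\ell\geq1$, and so $\HH^0(Q^{\geq1})=0$. If $Z=\Q a\oplus\Q b$ and $U=Y\oplus\Q a$, then $\dim\HH^0(Q^{\geq1})=d_n$.
\end{lemma}
\begin{proof}
Let $\ell\geq1$. By Lemma~\ref{lem:moduli}(a), $Q_\ell$ has no cohomology in negative degrees, and $\HH^0(Q_\ell)$ is the kernel of $\Phi_0\colon\HH^1(G^z_\ell)\to\HH^1(G_\ell(H))$.

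Let $Z$ be large, and consider the component $\kappa_q$ with $q$ legs $z$ of a class $\kappa$. We have $q\leq n$, and by Lemma~\ref{lem:moduli}(a) we may assume there are at least two legs in all. Take the component of $\Phi_0\kappa$ in which each of $a'_1,b'_1,\ldots,a'_q,b'_q$ occurs once and all other labels are in $U$. It is obtained from $\kappa_q$ by polarizing in $z$ and replacing the $j$th $z$--leg by $[a'_j,b'_j]$. Each such replacement is injective by Lemma~\ref{lem:moduli}(c) with $p=0$. So $\Phi_0$ is injective.

Let $Z=\Q a\oplus\Q b$. On graphs with $q$ legs $z$ and $r$ legs in $Y$, the map $\Phi_0$ is $s_1\cdots s_q$, followed by renaming $z$ as $b$. By Lemma~\ref{lem:moduli}(c) it is injective unless $(q,r)=(1,0)$, when it is zero. Thus $\HH^0(Q_\ell)\cong F_\ell(1;n-2\ell)$, and these dimensions sum to $d_n$.

It remains to check that all these classes survive in $Q^{\geq1}$. Each is represented by a combination $\Gamma$ of graphs with one $b$--leg and otherwise only $a$--legs, such that $\delta_s\Gamma=\Phi_0\kappa$. Since $\kappa$ has a single $z$--leg, $\Phi_0\kappa=\Phi\kappa$. Also $\delta_g\Gamma$ has only $a$--legs, so it lies in $\im\Phi$. Hence $\Gamma$ is a cocycle of $Q$.
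\end{proof}

Let $\mathfrak b\subset\T_n(U\oplus z)$ be the space of tree parts of degree $0$ cocycles of $(G^z,\delta')$. It does not depend on $Z$. In the next lemma, $\sigma$ is the substitution determined by a curve, or $\sigma^+$.

\begin{lemma}\label{lem:b}
If $Y$ has genus at least $3n$, then $\dim\mathfrak b\leq\dim\m_n(U\oplus z)$ and
\[\big((M_n\otimes\Q)\cap\im\sigma\big)/\sigma\mathfrak b\ \cong\ \HH^0(Q^{\geq1}).\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:moduli}(a), a degree $0$ class of $G(H)$ or of $G(U\oplus z)$ is determined by its tree part. Filter $(G^z,\delta')$ by the number of $z$--legs. The associated graded has differential $\delta$, so by Lemma~\ref{lem:inert} its cohomology is $\m_n(U\oplus z)$, in degree $0$. This gives the inequality, and shows that $\HH^1(G^z,\delta')=0$.

By Theorem~\ref{thm:FNW} and (I), $\HH^0(G(H))=M_n\otimes\Q$. The long exact sequence now gives $\HH^0(Q)=(M_n\otimes\Q)/\sigma\mathfrak b$. For trees, $\HH^0(Q_0)=\T_n(H)/\im\sigma$ and $\HH^{-1}(Q_0)=\ker\sigma=0$. So $\HH^0(Q^{\geq1})$ is the kernel of $\HH^0(Q)\to\HH^0(Q_0)$, which is the stated quotient.
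\end{proof}

\subsection{The Johnson image of the stabilizer}
\begin{theorem}\label{thm:stable}
Let $n\geq3$.
\begin{enumerate}[(a)]
\item Let $C$ be nonseparating and $g\geq3n+1$, and let $S^+$ be obtained by adding $n$ handles along $C$. Then
\[\St_n\otimes\Q=\{\sigma\tx\mid\sigma^+\tx\in M_n(S^+)\otimes\Q\},\]
and $\Cj_n/\St_n$ has rank $d_n$.
\item Let $C$ be separating, with both sides of genus at least $3n$. Then $\Cj_n/\St_n$ is finite.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\mathfrak s\subset\T(H)$ be the Lie algebra generated by the images under $\sigma$ of the tripods of $\T(U\oplus z)$. These images have degree $1$ or $2$, where $M_n\otimes\Q=\T_n(H)$ and $\St_n=\Cj_n$. Hence $\mathfrak s_n\subset\St_n\otimes\Q$.

By \eqref{eq:action}, $\im\sigma$ is closed under brackets. Suppose $\tx$ and $\tx'$ have $q$ and $q'$ legs $z$. In $[\sigma\tx,\sigma\tx']$, the action on the $Y$--legs of $\tx'$ gives terms with $q+q'$ legs $z$, and these form the bracket for the degenerate form. The action on the $a$--legs and $z$--legs gives terms with $q+q'-1$ legs $z$. So every element of $\m_n(U\oplus z)$ that is homogeneous in $z$ is the top term of an element of $\sigma^{-1}\mathfrak s_n$. With Lemma~\ref{lem:b}, this yields
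\begin{equation}\label{eq:count}
\dim\mathfrak s_n\geq\dim\m_n(U\oplus z)\geq\dim\mathfrak b.
\end{equation}

\para{Nonseparating curves} The space $Z^+$ is large. By Lemmas~\ref{lem:Q} and~\ref{lem:b} on $S^+$, we have $\sigma^+\tx\in M_n(S^+)\otimes\Q$ if and only if $\tx\in\mathfrak b$. So Proposition~\ref{prop:handles} gives
\[\mathfrak s_n\subset\St_n\otimes\Q\subset\sigma\mathfrak b,\]
and \eqref{eq:count} forces equality. This is the first claim. By Lemma~\ref{lem:sigma}, $\Cj_n\otimes\Q=(M_n\otimes\Q)\cap\im\sigma$. Lemmas~\ref{lem:Q} and~\ref{lem:b} on $S$ now give the rank.

\para{Separating curves} Here $Z=V$ is large. So $\mathfrak s_n\subset(M_n\otimes\Q)\cap\im\sigma=\sigma\mathfrak b$, and \eqref{eq:count} gives $\sigma\mathfrak b=\mathfrak s_n\subset\St_n\otimes\Q$.

Let $Q'=G(H)/(G(V)+\im\Phi)$. The linear map $\Phi$ preserves the number of $Y$--legs, so $Q'_\ell$ is the direct summand of $Q_\ell$ spanned by graphs with at least one $Y$--leg. By Lemma~\ref{lem:Q}, $\HH^0(Q')$ injects into $\HH^0(Q'_0)=\T_n(H)/(\T_n(V)+\im\sigma)$. By Lemma~\ref{lem:sigma}, any $x\in\Cj_n$ is therefore the tree part of a cocycle of the form
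\[X_V+\Phi(X),\qquad X_V\in G(V),\quad X\in G^z.\]
We must make the two summands closed separately. Since $\Phi(\delta'X)=-\delta X_V$ has no $Y$--legs, $\delta'X$ is a degree $1$ cocycle in the subcomplex $K\subset G^z$ of graphs all of whose legs are $z$.

We claim that $\HH^1(K)=0$. The graphs with no legs form a subcomplex, whose $\HH^1$ vanishes by Lemma~\ref{lem:moduli}(a). In the quotient, regard the $z$--legs as edges to a single external vertex. Then $\delta_z$ splits that vertex, and the quotient is a weight summand of the complex $\mathsf{CG}(1)$ of internally connected graphs with one external vertex. \v Severa--Willwacher~\cite{SW} proved that the cohomology of $\mathsf{CG}(r)$ is the Drinfeld--Kohno Lie algebra $\mathfrak t_r$, and $\mathfrak t_1=0$. This proves the claim.

So $\delta'X=\delta'X_0$ for some $X_0\in K$. Then $X_V+\Phi(X_0)\in G(V)$ and $X-X_0\in G^z$ are both cocycles. By Theorem~\ref{thm:FNW} for $V$, we get $x\in\m_n(V)+\sigma\mathfrak b\subset\St_n\otimes\Q$.
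\end{proof}

By \cite{NW}, membership in $M_n(S^+)\otimes\Q$ is equivalent to the vanishing of all higher Enomoto--Satoh traces. The traces of $\sigma^+\tx$ thus supply the invariants counted by $d_n$. The first of them is the one used in Proposition~\ref{prop:conj}.

\section{Orbits of curves under $\MS{k}$}
We now deduce the theorems of the introduction. Recall that $\MS{k}=J_{k-1}$.

\subsection{Orbits of nonseparating curves}
\begin{proof}[Proof of Theorem~\ref{thm:nonsep}]\ 

\para{Parts (a) and (c)} By Johnson~\cite{J2}, $D=\phi(C)$ for some $\phi\in J_1$. Suppose that $\phi\in J_n$ with $n\leq k-2$. By Lemma~\ref{lem:three}, Condition 2 gives $\tau_n(\phi)\in\Cj_n$, and Condition 3 gives $\tau_n(\phi)\in\Tw_n$. In the stated cases the relevant group equals $\St_n$, by Church's theorem and Propositions~\ref{prop:two} and~\ref{prop:three}. So we may replace $\phi$ by an element of $J_{n+1}$. By induction we reach $\phi\in J_{k-1}$.

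\para{Part (b)} Let $n=k-2$. By Proposition~\ref{prop:twist} there is $\phi\in J_n$ whose image has infinite order in $\Tw_n/\Cj_n$. By Lemma~\ref{lem:three}, the curves $\phi^i(C)$ for $i\neq 0$ satisfy Condition 3 but not Condition 2, and they lie in distinct orbits.

\para{Part (d)} Let $n\geq4$ be even. We treat $k=n+2$ and $k=n+3$ together, by finding curves that are conjugate modulo $\Gamma_{n+3}$ but inequivalent under $\MS{n+2}$.

Let $\mathcal N$ be the group of $\phi\in J_n$ with $\tau_n(\phi)\in\Cj_n$. For such $\phi$, the loop $\phi(\gamma)$ is conjugate to $w\gamma$ for some $w\in\Gamma_{n+2}$. As in Lemma~\ref{lem:three}, the class
\[\theta(\phi)=[w]\in L_{n+2}/[a,L_{n+1}]\]
is well defined, and it vanishes exactly when $\phi(C)$ and $C$ are conjugate modulo $\Gamma_{n+3}$. Since $J_1$ acts trivially on $L$, the map $\theta$ is a homomorphism.

Choose $\iota\in\Mod(S)$ that acts by $-1$ on $H$ and takes $C$ to itself with the opposite orientation. As $n$ is even, $\iota$ acts trivially on $L_{n+2}$ and on $\h_n$. The loop $\iota\phi\iota^{-1}(\gamma)$ is conjugate to $\iota(\gamma^{-1}w^{-1})$. So $\theta(\iota\phi\iota^{-1})=-\theta(\phi)$, whereas $\tau_n(\iota\phi\iota^{-1})=\tau_n(\phi)$.

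By Proposition~\ref{prop:conj}, choose $\phi\in\mathcal N$ whose image in $\Cj_n/\St_n$ has infinite order. Put $\psi=\phi\,\iota\phi\iota^{-1}$. Then $\theta(\psi)=0$ and $\tau_n(\psi)=2\tau_n(\phi)$, so the curves $\psi^i(C)$ are as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
Let $n=k-2$, so that $g\geq3n+1$. By Lemma~\ref{lem:three}, the orbits in question form the group $\Cj_n/\St_n$. For $n\leq2$ this group is trivial and $d_n=0$. For $n\geq3$ apply Theorem~\ref{thm:stable}(a).
\end{proof}

\subsection{Orbits of separating curves}
\begin{proof}[Proof of Theorem~\ref{thm:sep}]\ 

\para{Parts (a) and (b)} Curves in $\mathcal X$ have the same leading term $\omega_V$, so they cut off the same subspace $V$. By Johnson~\cite{J2} they lie in one $J_1$--orbit. For $n\leq k-2$, Lemma~\ref{lem:three} shows that a $J_n$--orbit contains at most $|\Cj_n/\St_n|$ orbits of $J_{n+1}$ that meet $\mathcal X$. So the number of $\MS{k}$--orbits in $\mathcal X$ is at most
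\[\prod_{n=1}^{k-2}|\Cj_n/\St_n|.\]
In case (a) every factor is $1$, by Church's theorem and Propositions~\ref{prop:two} and~\ref{prop:three}. In case (b) every factor is finite, by these results and Theorem~\ref{thm:stable}(b).

\para{Part (c)} Let $n=k-2$ and $p=n-2$, and let $a,b$ be a symplectic basis of $V$. Consider the nonzero tree
\[\varepsilon=(\omega_V,\ad_a^p\omega_V)\in\T_n(V),\]
one of the derivations studied by Tsunogai~\cite{T}. We first extend it to a cocycle of $G(V)\subset G(H)$. It has $p+2$ legs $a$ and two legs $b$, and each gluing removes one of each. So there are only two obstructions.

The first lies in $F_1(1;p+1)$, which is zero because $p+1$ is odd. The second lies in the sign-isotypic part of $\HH_c^{p+2}(\M_{2,p})$. We compute this as in Lemma~\ref{lem:moduli}, now using the $p$th fiber power of the complete curve over $\M_2$. The sign-isotypic cohomology of the fiber starts in degree $p-1$, with $\Sym^{p-1}\V$. By \eqref{eq:harer} the group is $\HH^3_c(\M_2;\Sym^{p-1}\V)$. This vanishes, since the hyperelliptic involution acts on the coefficients by $-1$.

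By Theorem~\ref{thm:FNW}, a nonzero multiple of $\varepsilon$ lies in $M_n$. It lies in $\Cj_n$ because $\varepsilon(\omega_V)=0$.

On the other hand, the Torelli group of a one-holed torus is generated by the boundary twist. So any $\phi\in J_n$ fixing $C$ is supported outside the torus, and acts on its fundamental group by conjugation by an element of $\Gamma_n$. Thus $x=\tau_n(\phi)$ restricts to $\ad_w$ on $V$, for some $w\in L_n$. If $x$ is a multiple of $\varepsilon$, then $[w,\omega_V]=0$. As $n>2$, this forces $w=0$ and so $x=0$. Hence $\Cj_n/\St_n$ is infinite, and Lemma~\ref{lem:three} completes the proof.
\end{proof}

\small
\begin{thebibliography}{KRW}
\bibitem[B]{B} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.
\bibitem[CGP]{CGP} M.~Chan, S.~Galatius, and S.~Payne, \emph{Topology of moduli spaces of tropical curves with marked points}, arXiv:1903.07187.
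\bibitem[C]{C} T.~Church, \emph{Orbits of curves under the Johnson kernel}, Amer. J. Math. \textbf{136} (2014). arXiv:1108.4511.
\bibitem[CFP]{CFP} T.~Church, B.~Farb, and A.~Putman, \emph{The rational cohomology of the mapping class group vanishes in its virtual cohomological dimension}, Int. Math. Res. Not. (2012).
\bibitem[ES]{ES} N.~Enomoto and T.~Satoh, \emph{New series in the Johnson cokernels of the mapping class groups of surfaces}, Algebr. Geom. Topol. \textbf{14} (2014). arXiv:1012.2175.
\bibitem[F]{F} Q.~Faes, \emph{The handlebody group and the images of the second Johnson homomorphism}, Algebr. Geom. Topol. \textbf{23} (2023). arXiv:2010.16268.
\bibitem[FR]{FR} Q.~Faes and R.~Riba, \emph{Image of the third Johnson homomorphism}, arXiv:2608.21956.
\bibitem[FNW]{FNW} M.~Felder, F.~Naef, and T.~Willwacher, \emph{Stable cohomology of graph complexes}, Selecta Math. \textbf{29} (2023). arXiv:2106.12826.
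\bibitem[Hai]{Hain} R.~Hain, \emph{Infinitesimal presentations of the Torelli groups}, J. Amer. Math. Soc. \textbf{10} (1997).
\bibitem[Har]{Harer} J.~Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986).
\bibitem[J1]{J1} D.~Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. \textbf{249} (1980), 225--242.
\bibitem[J2]{J2} D.~Johnson, \emph{Conjugacy relations in subgroups of the mapping class group and a group-theoretic description of the Rochlin invariant}, Math. Ann. \textbf{249} (1980), 243--263.
\bibitem[KK]{KK} N.~Kawazumi and Y.~Kuno, \emph{The logarithms of Dehn twists}, Quantum Topol. \textbf{5} (2014).
\bibitem[KRW]{KRW} A.~Kupers and O.~Randal-Williams, \emph{On the Torelli Lie algebra}, Forum Math. Pi \textbf{11} (2023).
\bibitem[L]{L} J.~Levine, \emph{Labeled binary planar trees and quasi-Lie algebras}, Algebr. Geom. Topol. \textbf{6} (2006).
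\bibitem[M1]{M1} S.~Morita, \emph{Casson's invariant for homology 3-spheres and characteristic classes of surface bundles I}, Topology \textbf{28} (1989).
\bibitem[M2]{M2} S.~Morita, \emph{Abelian quotients of subgroups of the mapping class group of surfaces}, Duke Math. J. \textbf{70} (1993).
\bibitem[MSS]{MSS} S.~Morita, T.~Sakasai, and M.~Suzuki, \emph{Abelianizations of derivation Lie algebras of the free associative algebra and the free Lie algebra}, Duke Math. J. \textbf{162} (2013).
\bibitem[NW]{NW} F.~Naef and T.~Willwacher, \emph{The Johnson homomorphism, embedding calculus and graph complexes}, arXiv:2602.09915.
\bibitem[SS]{SS} S.~Sam and A.~Snowden, \emph{Stability patterns in representation theory}, Forum Math. Sigma \textbf{3} (2015).
\bibitem[SW]{SW} P.~\v Severa and T.~Willwacher, \emph{Equivalence of formalities of the little discs operad}, Duke Math. J. \textbf{160} (2011). arXiv:0905.1789.
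\bibitem[T]{T} H.~Tsunogai, \emph{On some derivations of Lie algebras related to Galois representations}, Publ. Res. Inst. Math. Sci. \textbf{31} (1995).
\bibitem[W]{W} H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.
\bibitem[Y]{Y} Y.~Yokomizo, \emph{An $\Sp(2g;\Z_2)$-module structure of the cokernel of the second Johnson homomorphism}, Topology Appl. \textbf{120} (2002).
\end{thebibliography}
\end{document}
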